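\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypot}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\I{\mathrm i}
\def\gD{\mathfrak{D}}
\def\gt{\mathfrak{t}}
\def\cI{\mathcal{I}}
\def\cH{\mathcal{H}}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}

\begin{document}

\title[An energy identity and the similarity problem]{An energy identity and the similarity problem\\ for indefinite Sturm--Liouville operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{indefinite Sturm--Liouville operator, similarity, critical point, Weyl--Titchmarsh function}
\subjclass[2020]{Primary 34B24; Secondary 47B50, 34B20, 47A10}

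\begin{abstract}
Let $L$ be a nonnegative self-adjoint Sturm--Liouville operator with even coefficients and let $m$ be its half-line Weyl--Titchmarsh function. Kostenko proved that $A=(\sgn x)L$ is similar to a self-adjoint operator exactly when $\im m(\I y)/\re m(\I y)$ is bounded for $y>0$, and that the behavior of this ratio at $0$ and at $\infty$ decides the regularity of the two critical points of $A$.

We give a short proof of this theorem. It rests on one identity: in the energy seminorm, the solutions of the indefinite and of the definite resolvent equation lie at proportional distances from the solution of the Dirichlet problem, and the factor is explicit. The argument does not use the evenness of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this note is the spectral problem
\begin{equation}\label{eq:sp}
-\Big(\frac{1}{r}u'\Big)'+qu=\lambda\,(\sgn x)\,w\,u,\qquad x\in(-b,b),\quad 0<b\le+\infty,
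\end{equation}
with locally integrable real coefficients and $w,r>0$ a.e. Its operator in $L^2_w(-b,b)$ is $A=JL$, where $J$ is multiplication by $\sgn x$ and $L$ is the operator of the problem with the positive weight $w$. When $L=L^*\ge0$, the operator $A$ has real spectrum and a spectral function, which can be unbounded only near $0$ and $\infty$ \cite{Lan}. One asks when it is bounded near these points, and when $A$ is similar to a self-adjoint operator.

For regular problems this is the question whether the eigenfunctions form a Riesz basis. Beals \cite{Bea} gave a general sufficient condition, Volkmer \cite{Vol} showed that the answer can be negative, and Parfenov \cite{Par} settled the case of even $w$ with $r=1$ and $q=0$. For singular problems, Karabash and Kostenko \cite{KK} found a necessary condition in terms of the Weyl--Titchmarsh functions $m_\pm$ of the two half-intervals; sufficient conditions can be found in \cite{KKM,CD}. Kostenko \cite[Theorem 4.5]{Kos} then proved that {\em for even coefficients, $A$ is similar to a self-adjoint operator if and only if}
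\begin{equation}\label{eq:intro}
\sup_{y>0}\frac{\im m_+(\I y)}{\re m_+(\I y)}<\infty,
\end{equation}
together with local versions at $0$ and $\infty$. This is the central result of \cite{Kos}, where it leads to criteria in terms of the coefficients and to an equivalence with the HELP inequality.

The proof in \cite{Kos} inserts Krein's resolvent formula into the integral test of Veseli\'c and Akopjan. It then reduces to real $f$ and bounds separately the real and the imaginary part of the square of a generalized Fourier transform of $f$. This takes a lemma and four corollaries, and uses auxiliary self-adjoint operators in which $m_-$ is replaced by $m_+$ and by $2m_+$. Necessity is quoted from \cite{KK}. The closest later work is that of \'Curgus, Derkach and Trunk \cite[Section 3]{CDT}. Using the same test and real boundary triples, they showed that the condition of \cite{KK} is sufficient for abstract couplings with $\re m_+(\I y)\re m_-(\I y)>0$, with no symmetry assumption.

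We replace the estimates of transforms by the triangle inequality. Suppose that $f$ is supported in $(0,b)$, let $L_0$ be the operator with a Dirichlet condition at $x=0$, and put
\[
u=(A-\I y)^{-1}f,\qquad v=(L-\I y)^{-1}f,\qquad u_0=(L_0-\I y)^{-1}f.
\]
Then $v-u_0$ is a multiple of the Weyl solution normalized by the value $1$ at the origin, and $u-u_0$ is a multiple of the same function conjugated on $(-b,0)$. This conjugation does not change the energy. Hence, in the energy seminorm $\|\cdot\|_\gt$,
\begin{equation}\label{eq:kappa}
\|u-u_0\|_\gt=\kappa(y)\,\|v-u_0\|_\gt,\qquad
\kappa(y):=\frac{|m_+(\I y)+m_-(\I y)|}{|m_+(\I y)+\overline{m_-(\I y)}|}.
\end{equation}
The test asks whether $\|u\|_\gt^2$ is integrable in $y$. By the spectral theorem, $\|v\|_\gt^2$ and $\|u_0\|_\gt^2$ are integrable. So boundedness of $\kappa$ is sufficient, and for even coefficients it is the condition \eqref{eq:intro}.

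Several ingredients are borrowed. The integral bound for self-adjoint resolvents is the starting point of \cite[Lemma 5.2]{Kos}, and the energy of a Weyl solution is computed in \cite[Section 3]{Kos} for the HELP inequality. Formula \eqref{eq:krein} below is a form of Krein's formula. Deriving necessity from the growth of the resolvent is the idea of \cite{KK}, and the use of the form of $L$ in the study of $A$ is classical \cite{Bea,Cur}. Our contribution is the identity \eqref{eq:kappa} and the proof built on it.

Section \ref{sec:sim} contains the setting and the statements, and Section \ref{sec:proof} the proof of both sufficiency and necessity. Apart from textbook operator theory and Weyl theory, we quote only the general test of Veseli\'c and Akopjan, on which \cite{Kos} and \cite{CDT} also rely. Appendix \ref{ap:direct} removes even this reference from the proof of the similarity statement.

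{\bf Notation.} We write $\cI=(-b,b)$, $\cI_+=(0,b)$, $\cI_-=(-b,0)$ and $u^{[1]}=u'/r$. The inner product and the norm of $\cH=L^2_w(\cI)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. Functions on $\cI_\pm$ are extended by zero.

\section{The similarity problem}\label{sec:sim}

\subsection{Differential operators}
Let $q,w,r\in L^1_{\loc}(\cI)$ be real, with $w,r>0$ a.e., and set
\[
\ell u=\frac1w\big(-(u^{[1]})'+qu\big)\qquad\text{on }\ \cI_-\cup\cI_+ .
\]
Denote by $\gD$ the set of $u\in\cH$ such that $u$ and $u^{[1]}$ are locally absolutely continuous on $(-b,0]$ and on $[0,b)$, $u(-0)=u(+0)$, and $\ell u\in\cH$. The quasi-derivative may jump at the origin, and we put
\[
j(u)=u^{[1]}(-0)-u^{[1]}(+0).
\]
The operators $L$ and $L_0$ are the restrictions of $\ell$ to
\[
\dom(L)=\{u\in\gD:\ j(u)=0\},\qquad \dom(L_0)=\{u\in\gD:\ u(0)=0\},
\]
and $A=JL$. The following is assumed throughout.

\begin{hypot}\label{hyp}
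$L=L^*\ge0$.
\end{hypot}

Both endpoints are then in the limit point case, and we have three standard facts (see, e.g., \cite[Chapter 9]{Tes}).
\begin{itemize}
\item[(W1)] Green's formula for functions in $\gD$ has no boundary terms at $\pm b$. The operator $L_0$ is self-adjoint and is reduced by $L^2_w(\cI_\pm)$.
\item[(W2)] For nonreal $z$, the solutions of $\ell\psi=z\psi$ in $L^2_w(\cI_\pm)$ are the multiples of one solution $\psi_\pm$ with $\psi_\pm^{[1]}(\pm0)=1$. The (Neumann) $m$-functions $m_\pm(z):=\mp\psi_\pm(\pm0)$ satisfy $\im m_\pm(z)=\|\psi_\pm\|^2\im z$.
\item[(W3)] The resolvents $(L-\I)^{-1}$ and $(L+\I)^{-1}$ are integral operators with respect to $w\,dx$, with continuous symmetric kernels $G$ and $\overline G$. The function $\gamma=G(\cdot,0)$ lies in $\gD$ and satisfies $\ell\gamma=\I\gamma$, $j(\gamma)=1$.
\end{itemize}

\subsection{The similarity criterion}
We shall see that the resolvent set $\rho(A)$ is not empty. Hence $A$ has real spectrum and a spectral function \cite{Lan}. Each of the points $0$, $\infty$ is called {\em singular} if the spectral function is unbounded in every neighborhood of it, and {\em regular} otherwise. The theorem to be proved is the following.

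\begin{theorem}[Kostenko \cite{Kos}]\label{th:even}
Assume Hypothesis \ref{hyp} and let $q,w,r$ be even. Then $\re m_+(\I y)>0$ for $y>0$, and the ratio $\im m_+(\I y)/\re m_+(\I y)$ is bounded
\begin{itemize}
\item[(i)] on $(1,\infty)$ if and only if $\infty$ is regular for $A$;
\item[(ii)] on $(0,1)$ if and only if $0$ is regular for $A$ and $\ker A=\ker A^2$;
\item[(iii)] on $(0,\infty)$ if and only if $A$ is similar to a self-adjoint operator.
\end{itemize}
\end{theorem}

In \cite{Kos} the equality $\ker A=\ker A^2$ is a hypothesis of (ii); the form above contains that statement. Since symmetry does not shorten the argument, we prove a more general version.

\begin{theorem}\label{th:general}
Assume Hypothesis \ref{hyp} only. Then the function $\kappa$ in \eqref{eq:kappa} is finite on $(0,\infty)$, and statements {\rm(i)--(iii)} hold with $\kappa(y)$ in place of $\im m_+(\I y)/\re m_+(\I y)$.
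\end{theorem}

\begin{remark}
With $d=|m_+(\I y)+\overline{m_-(\I y)}|$, one has
\[
\kappa(y)^2-1\le d^{-2}\big(\im m_+(\I y)+\im m_-(\I y)\big)^2\le\kappa(y)^2 .
\]
So $\kappa$ is bounded exactly when the necessary condition of \cite{KK} holds on the imaginary axis. When $\re m_+(\I y)\re m_-(\I y)>0$, the sufficiency of this condition is the result of \cite{CDT} mentioned above. No such sign assumption is made here.
\end{remark}

\begin{remark}
At a regular or limit circle endpoint one may include a separated self-adjoint boundary condition in the definitions of $\gD$ and $\psi_\pm$ (symmetrically at $\pm b$ in Theorem \ref{th:even}). Facts (W1)--(W3) persist, and the proofs do not change.
\end{remark}

\section{Proof of Theorems \ref{th:even} and \ref{th:general}}\label{sec:proof}

Here is the test that we quote; see also \cite[Theorems 2.1 and 2.2]{CDT}.

\begin{theorem}[Veseli\'c \cite{Ves}, Akopjan \cite{Ako}]\label{th:VA}
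Let $J=J^*=J^{-1}$ and $L=L^*\ge0$ be operators in a Hilbert space, and suppose that $A=JL$ has a nonempty resolvent set. The condition
\[
\int_\Delta\re\big(J(A-\I y)^{-1}f,f\big)\,dy<\infty\qquad\text{for every }f
\]
holds for $\Delta=(1,\infty)$ if and only if $\infty$ is regular, and for $\Delta=(0,\infty)$ if and only if $A$ is similar to a self-adjoint operator. If $\ker A=\ker A^2$, it holds for $\Delta=(0,1)$ if and only if $0$ is regular.
\end{theorem}

\subsection{The energy form}
For $u,v\in\gD$ set
\[
\gt[u,v]=(\ell u,v)+j(u)\overline{v(0)},\qquad \gt[u]=\gt[u,u].
\]
By Green's formula this form is Hermitian, and $\gt[\bar u]=\gt[u]$. On $\dom(L)$ and on $\dom(L_0)$ we have $\gt[u]=(\ell u,u)$. For compactly supported $u$, it is the usual integral $\int(|u'|^2/r+q|u|^2)\,dx$. The first lemma is the familiar fact that a corner at the origin does not destroy nonnegativity.

\begin{lemma}\label{lem:pos}
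$\gt[u]\ge0$ for all $u\in\gD$. Thus $\|u\|_\gt:=\gt[u]^{1/2}$ is a seminorm on $\gD$.
\end{lemma}

\begin{proof}
Put $S=(L-\I)^{-1}$, $f=\ell u-\I u$ and $c=j(u)$. By (W3), $u=Sf+c\gamma$. Let $g_n$ be the multiple of the indicator of $(0,1/n)$ with $\int g_nw\,dx=1$, and let $h_n=f+cg_n$. The functions $Sf$, $S^*f$ and $G$ are continuous, and $(S^*f)(0)=(f,\gamma)$. Therefore
\[
(Sh_n,h_n)\to(Sf,f)+\bar c\,(Sf)(0)+c\,(\gamma,f)+|c|^2\gamma(0)=(u,f)+\bar c\,u(0).
\]
The real part of the limit is $\gt[u]$, while $\re(Sh_n,h_n)=(LSh_n,Sh_n)\ge0$.
\end{proof}

Let $T$ be $L$ or $L_0$, with spectral measure $E_T$. For either sign, the spectral theorem gives
\begin{equation}\label{eq:sa}
\int_0^\infty\|(\pm T-\I y)^{-1}f\|_\gt^2\,dy
=\int_0^\infty\!\!\int_{[0,\infty)}\frac{\lambda\,d(E_T(\lambda)f,f)}{\lambda^2+y^2}\,dy\le\frac\pi2\|f\|^2 .
\end{equation}

\subsection{The energy identity}
Fix $y>0$. Let $\varphi_\pm$ be the solution in (W2) with $z=\I y$, rescaled so that $\varphi_\pm(\pm0)=1$, and let $M_\pm=1/m_\pm(\I y)$. Then
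\begin{equation}\label{eq:M}
\varphi_\pm^{[1]}(\pm0)=\mp M_\pm,\qquad \im M_\pm=-y\|\varphi_\pm\|^2 .
\end{equation}
The functions $\varphi=\varphi_++\varphi_-$ and $\theta=\varphi_++\overline{\varphi_-}$ belong to $\gD$, equal $1$ at the origin, and satisfy
\[
\ell\varphi=\I y\varphi,\quad j(\varphi)=M_++M_-;\qquad\quad
J\ell\theta=\I y\theta,\quad j(\theta)=M_++\overline{M_-}.
\]
The numbers $(\ell\varphi,\varphi)$ and $(\ell\theta,\theta)$ are purely imaginary, while $\gt[\varphi]$ and $\gt[\theta]$ are real. Hence {\em the two functions have the same energy}:
\begin{equation}\label{eq:same}
\gt[\varphi]=\re j(\varphi)=\re j(\theta)=\gt[\theta].
\end{equation}
If $j(\theta)=0$, then $\theta\in\dom(L)$ and $(L\theta,\theta)=0$ by \eqref{eq:same}. As $L\ge0$, this gives $L\theta=0$, which contradicts $J\ell\theta=\I y\theta$. So $j(\theta)\neq0$, and likewise $j(\varphi)\ne0$. In particular $\kappa(y)$ is finite, and
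\[
\kappa(y)=|j(\varphi)|/|j(\theta)|.
\]

\begin{lemma}\label{lem:key}
We have $\I y\in\rho(A)$. Let $f\in L^2_w(\cI_\pm)$ and, with the same choice of sign,
\[
u=(A-\I y)^{-1}f,\qquad v=(\pm L-\I y)^{-1}f,\qquad u_0=(\pm L_0-\I y)^{-1}f.
\]
Then
\begin{equation}\label{eq:krein}
u=u_0-\frac{j(u_0)}{j(\theta)}\,\theta,
\end{equation}
and
\begin{equation}\label{eq:key}
\|u-u_0\|_\gt=\kappa(y)\,\|v-u_0\|_\gt .
\end{equation}
\end{lemma}

\begin{proof}
The function $u_0$ vanishes outside $\cI_\pm$, so $(J\ell-\I y)u_0=f$. The right-hand side of \eqref{eq:krein} solves the same equation and has no jump, so it lies in $\dom(A)$. By linearity, $A-\I y$ is onto. It is also injective, because by (W2) every element of its kernel is a multiple of $\theta$, and $j(\theta)\neq0$. Since $A$ is closed, $\I y\in\rho(A)$, and \eqref{eq:krein} holds.

In the same way, $v=u_0-j(u_0)\varphi/j(\varphi)$ for the upper sign, and the same formula holds with $\overline\varphi$ in place of $\varphi$ for the lower sign. Thus
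\[
\|u-u_0\|_\gt=\frac{|j(u_0)|}{|j(\theta)|}\|\theta\|_\gt,\qquad
\|v-u_0\|_\gt=\frac{|j(u_0)|}{|j(\varphi)|}\|\varphi\|_\gt,
\]
and \eqref{eq:key} follows from \eqref{eq:same}.
\end{proof}

\subsection{Completion of the proof}
Write $R_y=(A-\I y)^{-1}$. As $A$ commutes with complex conjugation, $R_{-y}$ exists too and $R_{-y}g=\overline{R_y\bar g}$. As $A^*=JAJ$, we have $JR_y=R_{-y}^*J$. Finally, for $u=R_yf$ we get $(Ju,f)=(u,Lu)+\I y(Ju,u)$, so the integrand in Theorem \ref{th:VA} is an energy:
\begin{equation}\label{eq:integrand}
\re(JR_yf,f)=\|R_yf\|_\gt^2 .
\end{equation}

\begin{proposition}\label{prop}
For any interval $\Delta\subseteq(0,\infty)$ the following are equivalent:
\begin{itemize}
\item[(a)] $K:=\sup_{y\in\Delta}\kappa(y)<\infty$;
\item[(b)] $\int_\Delta\|R_yf\|_\gt^2\,dy<\infty$ for every $f\in\cH$;
\item[(c)] $\sup_{y\in\Delta}y\|R_y\|<\infty$.
\end{itemize}
\end{proposition}

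\begin{proof}
(a)$\Rightarrow$(b). For $f\in L^2_w(\cI_\pm)$, identity \eqref{eq:key} and the triangle inequality give
\[
\|R_yf\|_\gt\le(1+K)\|u_0\|_\gt+K\|v\|_\gt,\qquad y\in\Delta.
\]
By \eqref{eq:sa}, the right-hand side has norm at most $(1+2K)\sqrt{\pi/2}\,\|f\|$ in $L^2(\Delta)$. Splitting an arbitrary $f\in\cH$ into its two halves, we obtain
\begin{equation}\label{eq:bound}
\int_\Delta\|R_yf\|_\gt^2\,dy\le\pi(1+2K)^2\|f\|^2 .
\end{equation}

(b)$\Rightarrow$(c). Since $\frac{d}{dy}(yR_y)=R_y+\I yR_y^2=R_yAR_y$, for all $f,g\in\cH$ we have
\begin{equation}\label{eq:der}
\frac{d}{dy}\,(yJR_yf,g)=(JAR_yf,R_{-y}g)=\gt[R_yf,R_{-y}g].
\end{equation}
The modulus of this derivative is at most $\|R_yf\|_\gt\|R_y\bar g\|_\gt$, which is integrable over $\Delta$ by (b). Hence $(yJR_yf,g)$ is bounded on $\Delta$, and the uniform boundedness principle gives (c).

(c)$\Rightarrow$(a). Take $f=\overline{\varphi_+}$ in Lemma \ref{lem:key}. Then $u_0=(\varphi_+-\overline{\varphi_+})/(2\I y)$, and $j(u_0)=-\|\varphi_+\|^2$ by \eqref{eq:M}. So \eqref{eq:krein} shows that $R_yf=\|\varphi_+\|^2\,\overline{\varphi_-}/j(\theta)$ on $\cI_-$. Therefore $\|R_y\|\ge\|\varphi_+\|\|\varphi_-\|/|j(\theta)|$, and by \eqref{eq:M},
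\[
4y^2\|R_y\|^2\ge\frac{4\im M_+\im M_-}{|M_++\overline{M_-}|^2}=\kappa(y)^2-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
By \eqref{eq:integrand}, condition (b) is the condition of Theorem \ref{th:VA}. Apply Proposition \ref{prop} with $\Delta=(1,\infty)$, $(0,1)$ and $(0,\infty)$. For (ii) we must also check that (c) on $(0,1)$ implies $\ker A=\ker A^2$. If $Ag=h$ and $Ah=0$, then $yR_yg=\I g+h/y$, and this is bounded as $y\downarrow0$ only if $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:even}]
For even coefficients $m_-=m_+$. Then $2\re M_+=j(\theta)=\gt[\theta]$ is nonzero and nonnegative, so $\re m_+(\I y)>0$. Moreover,
\[
\kappa(y)^2=1+\Big(\frac{\im m_+(\I y)}{\re m_+(\I y)}\Big)^2,
\]
and Theorem \ref{th:general} applies.
\end{proof}

\begin{remark}
By (c), under Hypothesis \ref{hyp} alone, $A$ is similar to a self-adjoint operator if and only if $\|(A-\I y)^{-1}\|\le C/y$ for some $C$ and all $y>0$. For even coefficients, the equivalence of similarity and linear resolvent growth is due to Kostenko \cite[Section 4.3]{Kos}.
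\end{remark}

\appendix

\section{A direct construction of the similarity}\label{ap:direct}

We derive statement (iii) from Proposition \ref{prop} without Theorem \ref{th:VA} and without spectral functions. This is a version of the classical mechanism behind that theorem, and it is not needed for the proof above.

If $A$ is similar to a self-adjoint operator, then (c) holds on $(0,\infty)$, and so $\kappa$ is bounded. Conversely, let $\kappa$ be bounded. By \eqref{eq:bound}, the seminorm
\[
p(f)=\Big(\int_0^\infty\|R_yf\|_\gt^2\,dy\Big)^{1/2}
\]
satisfies $p(f)\le C\|f\|$. By (c), the operators $Q_y=-\I yR_y$ are uniformly bounded. On $\dom(A)$ we have $Q_y=I-R_yA$, so $Q_y\to I$ strongly as $y\to\infty$. The derivative \eqref{eq:der} is integrable over $(0,\infty)$. Hence $Q_y$ has a bounded weak limit $P$ as $y\downarrow0$, and
\[
|(J(f-Pf),g)|\le p(f)\,p(\bar g)\le Cp(f)\|g\|.
\]
It follows that $\|f\|\le\|Pf\|+Cp(f)$. Thus
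\[
\langle f,g\rangle=(Pf,Pg)+\int_0^\infty\gt[R_yf,R_yg]\,dy
\]
is an inner product on $\cH$ equivalent to the original one.

Let $f,g\in\dom(A)$. Then $Q_yAf=-\I y(f-Q_yf)\to0$ as $y\downarrow 0$, so $PAf=0$, and likewise $PAg=0$. Also
\[
\gt[R_yAf,R_yg]=(JLR_yf,LR_yg)=\gt[R_yf,R_yAg].
\]
So $A$ is symmetric with respect to $\langle\cdot,\cdot\rangle$. Since $\pm\I\in\rho(A)$, it is self-adjoint with respect to this inner product, and hence similar to a self-adjoint operator in $\cH$.

\begin{thebibliography}{99}

\bibitem{Ako} R.~V. Akopjan, {\em On the regularity at infinity of the spectral function of a $J$-nonnegative operator} (Russian), Izv. Akad. Nauk Armyan. SSR Ser. Mat. {\bf 15} (1980), 357--364.

\bibitem{Bea} R. Beals, {\em Indefinite Sturm--Liouville problems and half-range completeness}, J. Differential Equations {\bf 56} (1985), 391--407.

\bibitem{Cur} B. \'Curgus, {\em On the regularity of the critical point infinity of definitizable operators}, Integral Equations Operator Theory {\bf 8} (1985), 462--488.

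\bibitem{CD} B. \'Curgus and V. Derkach, {\em Partially fundamentally reducible operators in Kre\u{\i}n spaces}, Integral Equations Operator Theory {\bf 82} (2015); arXiv:1407.7108.

\bibitem{CDT} B. \'Curgus, V. Derkach and C. Trunk, {\em Indefinite Sturm--Liouville operators in polar form}, Integral Equations Operator Theory {\bf 96} (2024), Paper No.~2; arXiv:2101.00104.

\bibitem{KK} I.~M. Karabash and A.~S. Kostenko, {\em Indefinite Sturm--Liouville operators with the singular critical point zero}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 138} (2008), 801--820; arXiv:math/0612173.

\bibitem{KKM} I.~M. Karabash, A.~S. Kostenko and M.~M. Malamud, {\em The similarity problem for $J$-nonnegative Sturm--Liouville operators}, J. Differential Equations {\bf 246} (2009), 964--997; arXiv:0803.1496.

\bibitem{Kos} A. Kostenko, {\em The similarity problem for indefinite Sturm--Liouville operators and the HELP inequality}, Adv. Math. {\bf 246} (2013), 368--413. Numbering refers to arXiv:1207.2586.

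\bibitem{Lan} H. Langer, {\em Spectral functions of definitizable operators in Krein spaces}, Lecture Notes in Math. {\bf 948}, Springer, 1982, 1--46.

\bibitem{Par} A.~I. Parfenov, {\em On an embedding criterion for interpolation spaces and application to indefinite spectral problems}, Siberian Math. J. {\bf 44} (2003), 638--644.

\bibitem{Tes} G. Teschl, {\em Mathematical Methods in Quantum Mechanics}, 2nd ed., Amer. Math. Soc., Providence, RI, 2014.

\bibitem{Ves} K. Veseli\'c, {\em On spectral properties of a class of $J$-selfadjoint operators. I}, Glasnik Mat. Ser. III {\bf 7} (1972), 229--248.

\bibitem{Vol} H. Volkmer, {\em Sturm--Liouville problems with indefinite weights and Everitt's inequality}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 126} (1996), 1097--1112.

\end{thebibliography}

\end{document}
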